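# Lozenge tilings of sawtooth polygons and the Gaussian free field: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrov proved that the height fluctuations of uniformly random lozenge tilings of sawtooth polygons converge to a Gaussian free field, both through their moments at distinct points and as random distributions. We give a short self-contained proof of both statements. The Cauchy factor in the contour integral for the inverse Kasteleyn matrix is replaced by a polynomial, at an exponentially small cost. The sums along lattice paths then telescope exactly. No asymptotic expansion of the kernel is needed in the bulk, at the edge, or at short distances.

## 1. Introduction and main result

We first fix the model and the objects needed to state the result. The two theorems in Section 1.4 are due to Petrov (2015). The contribution of this paper is their proof.

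### 1.1. The model

Draw the triangular lattice in the $(x,n)$ plane with vertex set $(\mathbb Z+\frac12)\times\mathbb Z$ and edges parallel to $(1,0)$, $(0,1)$ and $(-1,1)$. A *lozenge* is a union of two adjacent triangles. It *covers* their common edge.

Fix $k\ge2$ and half-integers $A_1<B_1<\dots<A_k<B_k$ with $\sum(B_i-A_i)=N$. The polygon $\mathbf P$ is the trapezoid
$$\{0\le n\le N,\ A_1\le x+n-N,\ x\le B_k\}$$
with the $k$ triangles $\{n\le N,\ A_i\le x+n-N,\ x\le B_i\}$ cut out. We choose a lozenge tiling of $\mathbf P$ uniformly at random. As $N\to\infty$, we assume that $A_i/N\to a_i$ and $B_i/N\to b_i$, where $a_1<b_1<\dots<a_k<b_k$. Points of the limiting polygon are written $p=(\chi,\eta)$.

### 1.2. Particles and the height function

Fill the $k$ triangles with lozenges that cover horizontal edges, letting $N$ of them stick out above the line $n=N$. Put a particle at the midpoint of each covered horizontal edge. This identifies tilings with integer arrays $(\mathsf x^n_j)_{1\le j\le n\le N}$ satisfying
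$$\mathsf x^n_{j+1}<\mathsf x^{n-1}_j\le \mathsf x^n_j,$$
whose top row consists of the integers in $\bigcup[A_i,B_i]$. The *height* at the vertex $v=(x+\frac12,n)$ is
$$h(v)=h(x,n)=\#\{j:\mathsf x^n_j\le x\}.$$
By (3.1) below, this is also the number of uncovered vertical edges under $v$, which is Petrov's definition. Put $H=h-\mathbb Eh$ and $H_N(\chi,\eta)=H(\lfloor\chi N\rfloor,\lfloor\eta N\rfloor)$.

### 1.3. Complex coordinate and Gaussian free field

The *liquid region* $\mathcal D$ is the set of interior points of the limiting polygon at which the equation
$$(w-\chi)\prod_{i=1}^k(w-a_i)=(w-\chi+1-\eta)\prod_{i=1}^k(w-b_i)\tag{1.1}$$
has a root in the upper half-plane $\mathbb H$. See Petrov (2014) for its relation to the limit shape. This root $\omega(p)$ is unique, and $\omega:\mathcal D\to\mathbb H$ is a diffeomorphism (Lemma 4.1).

The Gaussian free field on $\mathbb H$ is the centered generalized Gaussian field with covariance
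$$\mathcal G(z,w)=-\frac1{2\pi}\log\Big|\frac{z-w}{z-\bar w}\Big|.$$

### 1.4. Results

**Theorem 1.1 (Moments at distinct points).** *For pairwise distinct $p_1,\dots,p_s\in\mathcal D$,*
$$\lim_{N\to\infty}\pi^{s/2}\,\mathbb E\prod_{i=1}^sH_N(p_i)=\sum_{\text{pairings of }\{1,\dots,s\}}\ \prod_{\text{pairs }\{i,j\}}\mathcal G\big(\omega(p_i),\omega(p_j)\big).$$
*The sum is empty for odd $s$. The convergence is uniform on compact sets of pairwise distinct points.*

**Theorem 1.2 (Convergence of the field).** *The field $\sqrt\pi H_N$ converges to the $\omega$-pullback of the Gaussian free field. That is, for every bounded measurable $\phi$ with compact support in $\mathcal D$, the variable $\sqrt\pi\int\phi H_N\,dp$ converges in law and in moments to a centered Gaussian of variance*
$$\iint\phi(p)\phi(p')\,\mathcal G(\omega(p),\omega(p'))\,dp\,dp'.$$
*The convergence is joint for finitely many $\phi$.*

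### 1.5. Earlier work

Gaussian free field fluctuations were predicted by Kenyon and Okounkov (2007). Petrov (2015) proved the theorems above by the method of Kenyon (2001, 2008), in the form developed by Borodin and Ferrari (2014) and Duits (2013). That proof expands the kernel in the bulk, discards oscillating terms, and bounds the kernel separately near the frozen boundary, on it, and at nearby points. Huang (2026) treats much more general polygons, using uniform approximations of the inverse Kasteleyn matrix in all the transition regimes.

Other approaches use Schur generating functions (Bufetov and Gorin, 2018) or loop equations (Gorin and Huang, 2024; Borot, Gorin and Guionnet, 2026). They study integrals of the height against polynomial or analytic test functions. Limit theorems for such integrals do not imply Theorem 1.1.

Several of our ingredients are known.

- The expansion of moments along disjoint paths, and the cancellation of long cycles, are Kenyon's.
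- The contour formula for the kernel, the action and the complex coordinate are from Petrov (2014); see also Duse and Metcalfe (2015). We rederive what we need.
- Obtaining the leading term as a residue between crossing contours is standard (Okounkov, 2002).
- Berggren, Borodin and George (2026) telescope double contour integrals along a path to compute an expected height.
- Comparing fluctuations through positive association goes back to Newman (1980). Gorin and Zhang (2026) use moment comparisons of this kind to enlarge a class of test functions for the Airy$_\beta$ line ensemble.

The step we have not seen elsewhere is the polynomial replacement of Section 4.4. It makes telescoping available for all joint moments.

### 1.6. Strategy of the proof and organization of the paper

Section 2 inverts the Kasteleyn matrix. Section 3 writes a moment as a sum of determinants along $s$ disjoint paths, and gives a telescoping identity for each path.

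Telescoping directly would produce a $2s$-fold integral whose contours must be dragged through one another. To avoid this, Section 4 replaces the Cauchy factors linking different paths by polynomials. The error is exponentially small. It can therefore be controlled by bounds that are accurate only up to factors $e^{o(N)}$, and such bounds are the same in the bulk, at the edge and in the frozen region. After telescoping, each path contributes a single residue.

Section 5 evaluates the limit and deduces Theorem 1.2 from the FKG inequality.

Besides elementary complex analysis, we use four classical results: Kenyon's formula for local statistics, Runge's theorem, the FKG inequality and Weyl's character formula. Each is stated where it is used. Constants $c,C>0$ do not depend on $N$.

## 2. Determinantal structure

### 2.1. Triangles as intervals

In Sections 2 and 3, labels such as $[y,y']$ and $(y,y')$ denote intervals of the lattice $N^{-1}\mathbb Z$. Let $T=N^{-1}\{\mathsf x^N_1,\dots,\mathsf x^N_N\}$. For a finite set $J$, put
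$$q_J(w)=\prod_{t\in J}(w-t),\qquad R_J=q_T/q_J.$$

Label the vertex $v=(x+\frac12,n)$ by $J_v=N^{-1}\{x+n-N+1,\dots,x\}$. Consider the horizontal edge with midpoint $(x,n)$, and put $y=(x+n-N)/N$ and $y'=x/N$. Color the triangle below it white and label it $[y,y']$. Color the triangle above it black and label it $(y,y')$.

Going counterclockwise from its apex, the black triangle $(y,y')$ has vertices
$$(y,y'),\quad [y,y'),\quad (y,y'].$$
Its three sides, taken in the same order, border the white triangles $[y,y')$, $[y,y']$ and $(y,y']$. Give these sides the weights
$$\mathsf M=1,\qquad \mathsf M=y'-y,\qquad \mathsf M=-1,$$
respectively. This defines a matrix $\mathsf M(B,W)$ indexed by black and white triangles. We restrict it to the trapezoid with the white triangles $\{t\}$, $t\in T$, removed. Tilings of this region are the tilings of $\mathbf P$, extended by forced lozenges.

The matrix $\mathsf M$ is obtained from the adjacency matrix by multiplying column $W$ by $(-1)^{N\min W}(|W|-1)!\,N^{-|W|}$ and row $B=(y,y')$ by $(-1)^{Ny}N^{|B|+1}/|B|!$. All bounded faces of the dual graph are hexagons, so Kenyon's formula applies (Kenyon, 2009, Corollary 3). Put $K=\mathsf M^{-1}$, and let $e_1,\dots,e_s$ be distinct edges, with $e_i$ separating the triangles $W_i$ and $B_i'$. The formula states that
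$$\mathbb P(e_1,\dots,e_s\text{ are covered})=\prod_i\mathsf M(e_i)\cdot\det[K(W_i,B'_j)]_{i,j=1}^s.\tag{2.1}$$
From now on we write $W_e$ and $B_e$ for the two triangles adjacent to an edge $e$.

### 2.2. Inverse Kasteleyn matrix

Write $\varphi[W]=\sum_{t\in W}\varphi(t)/q_W'(t)$ for the divided difference of $\varphi$ on $W$. For a black triangle $B$, let $\psi_B$ be the lattice function equal to $q_B$ to the right of $B$ and to $0$ elsewhere. Let $L_B$ be the polynomial of degree less than $N$ that agrees with $\psi_B$ on $T$.

**Proposition 2.1.** $K(W,B)=L_B[W]-\mathbf 1_{|W|\le|B|+1}\,\psi_B[W]$.

*Proof.* The right side vanishes if $W=\{t\}$ with $t\in T$, and if $|W|=N+1$. These are the only white neighbors missing from the region. We may therefore apply the row $B'=(y,y')$ of $\mathsf M$ with all three of its entries.

By the recursion for divided differences, this row annihilates $W\mapsto\varphi[W]$ for every $\varphi$. The indicator is the same on the three neighbors unless $|B'|=|B|$. In that case the result is $(y'-y)\,\psi_B[W]$ with $W=[y,y']$.

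If $B'$ is to the left of $B$, then $\psi_B=0$ on $W$. If $B'$ is to the right of $B$, then on $W$ the function $\psi_B$ is a polynomial of degree $|W|-2$. In both cases the result is $0$. If $B'=B$, the result is $(y'-y)q_B(y')/q_W'(y')=1$. ∎

### 2.3. Contour integrals

A *contour for* a nonempty interval $J$ is a closed curve, symmetric under conjugation, whose upper half runs through $\mathbb H$ from a real point to the right of $B_k/N$ to a point of the convex hull of $J$. Define
$$\mathcal I_{J,J'}[\Phi]=\frac1{(2\pi\mathrm i)^2}\oint dw\oint_{\gamma'}dz\ \frac{R_J(w)}{R_{J'}(z)}\,\Phi(w,z),$$
where $\gamma'$ is a contour for $J'$ and $w$ runs counterclockwise over a large circle. The function $\Phi$ will always be a polynomial divided by a power of $w-z$.

Lagrange's formula reads
$$L_B(w)=\frac{q_T(w)}{2\pi\mathrm i}\oint_{\gamma'}\frac{dz}{R_B(z)(w-z)}$$
for $w$ outside $\gamma'$. Hence Proposition 2.1 becomes Petrov's formula
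$$K(W,B)=\mathcal I_{W,B}\Big[\frac1{w-z}\Big]-\frac{\mathbf 1_{|W|\le|B|+1}}{2\pi\mathrm i}\oint_{\gamma'}\frac{R_W(z)}{R_B(z)}\,dz.\tag{2.2}$$

Let $\gamma$ be a positively oriented simple closed curve around $J$ that is transversal to $\gamma'$. Shrinking the circle to $\gamma$ gives, for polynomial $\Phi$,
$$\mathcal I_{J,J'}\Big[\frac\Phi{w-z}\Big]=\frac1{(2\pi\mathrm i)^2}\oint_\gamma\oint_{\gamma'}\frac{R_J(w)}{R_{J'}(z)}\frac{\Phi(w,z)}{w-z}\,dz\,dw+\frac1{2\pi\mathrm i}\int_{\gamma'\text{ outside }\gamma}\frac{R_J(z)}{R_{J'}(z)}\Phi(z,z)\,dz.\tag{2.3}$$
The double integral converges absolutely by transversality.

## 3. Height function and telescoping

### 3.1. Multipoint fluctuations

Orient every edge $e$ counterclockwise around its black triangle, from $v$ to $v'$. Let $\mathbf 1_e$ indicate that $e$ is covered. Then
$$h(v')-h(v)=\mathbf 1_e-\mathbf 1_{\{e\text{ is vertical}\}}.\tag{3.1}$$
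Indeed, exactly one side of each triangle is covered, so these increments sum to zero around it. They therefore define a function on vertices. This function can be taken to vanish on the left side of the trapezoid, and it then counts particles along horizontal lines.

For $i=1,\dots,s$, let $\pi_i^N$ be vertex-disjoint simple lattice paths from $v_i$ to $v_i^*$. Put $\epsilon_e=1$ if a path follows the orientation of $e$, and $\epsilon_e=-1$ otherwise. Centering the indicators in (2.1) removes the diagonal of the determinant, so
$$\mathbb E\prod_{i=1}^s\big(H(v_i^*)-H(v_i)\big)=\sum_{e_1\in\pi^N_1,\dots,e_s\in\pi_s^N}\ \prod_i\epsilon_{e_i}\mathsf M(e_i)\cdot\det\big[\mathbf 1_{i\ne j}K(W_{e_i},B_{e_j})\big].\tag{3.2}$$

### 3.2. The telescoping identity

All vertices below have level $n\le N-2$. For such a vertex, define the linear functional
$$\Lambda_v(\Phi)=\mathcal I_{J_v,J_v}\Big[\frac{\Phi}{w-z}\Big].$$

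**Lemma 3.1.** *If $e$ is oriented from $v$ to $v'$, then $\Lambda_v(\Phi)-\Lambda_{v'}(\Phi)=\mathsf M(e)\,\mathcal I_{W_e,B_e}[\Phi]$.*

*Proof.* Let $B=B_e=(y,y')$. A contour for $B$ is also a contour for the labels of its three vertices. At these vertices, $R_{J_v}(w)/R_{J_v}(z)$ equals $R_B(w)/R_B(z)$ times
$$1,\qquad\frac{z-y}{w-y},\qquad\frac{z-y'}{w-y'},$$
respectively. The successive differences of these three factors, taken cyclically, are
$$\frac{w-z}{w-y},\qquad\frac{(y'-y)(w-z)}{(w-y)(w-y')},\qquad-\frac{w-z}{w-y'}.$$
Each equals $\mathsf M(e)(w-z)\,q_B(w)/q_{W_e}(w)$ for the corresponding side $e$. ∎

**Corollary 3.2.** *For a vertex $v$ at level $n$, we have $\mathbb E\,(n-h(v))=\Lambda_v\big(\frac1{w-z}\big)$.*

*Proof.* The left side is the sum of $\mathbb P(e\text{ is covered})$ over the horizontal edges $e$ to the right of $v$. For these edges $|W_e|=|B_e|+2$. By (2.1) and (2.2), each probability equals $\mathsf M(e)\,\mathcal I_{W_e,B_e}[1/(w-z)]$. The sum telescopes by Lemma 3.1. On the right side of the trapezoid $\Lambda$ vanishes, because the $z$ contour encloses no poles. ∎

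## 4. Estimates of the kernel

### 4.1. The action and its critical points

For $p=(\chi,\eta)$ with $0<\eta<1$, let $I_p=[\alpha,\beta]$ be the real interval with $\alpha=\chi+\eta-1$ and $\beta=\chi$. Put
$$\sigma_p=\mathbf 1_{\bigcup[a_i,b_i]}-\mathbf 1_{I_p},\qquad S_p(w)=\int\log(w-t)\,\sigma_p(t)\,dt,\qquad u_p=\operatorname{Re}S_p.$$
The function $u_p(w)$ is jointly continuous in $p$ and $w\in\mathbb C$. It is symmetric under conjugation and grows like $\eta\log|w|$.

Call a pair $(\omega_-,\omega_+)$ *admissible* if either $\omega_+\in\mathbb H$ and $\omega_-=\bar\omega_+$, or $b_k<\omega_-\le\omega_+$.

**Lemma 4.1.** *Each admissible pair determines a point $p$, depending continuously on the pair, with the following properties.*

1. *$0<\eta<1$ and $I_p\subset(a_1,b_k)$.*
2. *The zeros of $S_p'$ in $\mathbb C\setminus[a_1,b_k]$, counted with multiplicity, are exactly $\omega_-$ and $\omega_+$.*
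3. *On $(b_k,\infty)$, the function $S_p'$ has the sign of $(w-\omega_-)(w-\omega_+)$.*

*On nonreal pairs, $\omega_+\mapsto p$ is a diffeomorphism $\mathbb H\to\mathcal D$ with inverse $\omega$.*

*Proof.* Let $G(w)=\prod\frac{w-b_i}{w-a_i}$. For $w\in\mathbb H$, the argument of $G(w)$ is the total angle under which the segments $[a_i,b_i]$ are seen from $w$. So $G$ and $f=1/(1-G)$ map $\mathbb H$ to itself. Also $G(w)=1-1/w+O(w^{-2})$, and $G$ takes the value $1$ at a point $d_j$ of each gap $(b_j,a_{j+1})$. Therefore
$$f(w)=w+\text{const}-\sum_{j=1}^{k-1}\frac{r_j}{w-d_j},\qquad r_j>0.$$

We have $S_p'(w)=\log\frac{w-\beta}{w-\alpha}-\log G(w)$. Thus, when $w$ and $I_p$ are as in the lemma, both $S_p'(w)=0$ and (1.1) are equivalent to
$$f(w)=f_p(w),\qquad\text{where } f_p(w)=\frac{w-\alpha}{1-\eta}.$$
The difference $f_p-f$ has $k$ zeros, and each of the $k-2$ intervals $(d_j,d_{j+1})$ contains one. So at most two zeros lie elsewhere.

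Given an admissible pair, take the linear function that interpolates $f$ at $\omega_\pm$, or the tangent if the two points coincide. It has real coefficients and slope
$$1+\sum_j\frac{r_j}{(\omega_+-d_j)(\omega_--d_j)}>1.$$
Hence it equals $f_p$ for a unique $p$ with $0<\eta<1$, and $p$ depends continuously on the pair.

The two remaining zeros of $f_p-f$ are $\omega_\pm$. From the signs at the poles, $f_p-f$ is negative on $(-\infty,d_1)$, and on $(d_{k-1},\infty)$ it has the sign of $(w-\omega_-)(w-\omega_+)$. Since $f(a_1)=0$ and $f(b_k)=1$, we get $\alpha>a_1$ and $\beta<b_k$. Properties 1–3 follow.

For a nonreal pair, $I_p$ is seen from $\omega_+$ under the same angle as all $k\ge2$ segments together. So $I_p$ is not contained in one of them, and $p\in\mathcal D$. The map $\omega_+\mapsto p$ is smooth. Its inverse is smooth because $\omega(p)$ is a simple root. ∎

**Lemma 4.2.** *Let $I_p\subset(a_1,b_k)$, and let $J=J(N)$ be lattice intervals whose endpoints tend to those of $I_p$. Then, uniformly on compact subsets of the indicated sets:*

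1. *$N^{-1}\log|R_J|\le u_p+o(1)$ off $I_p$;*
2. *$N^{-1}\log|R_J|\ge u_p-o(1)$ off $[a_1,b_k]\setminus I_p^\circ$;*
3. *$N^{-1}R_J'/R_J\to S_p'$ off $[a_1,b_k]$.*

*Proof.* Write $R_J=q_{T\setminus J}/q_{J\setminus T}$. The zero counting measures of the numerator and denominator, divided by $N$, converge to the positive and negative parts of $\sigma_p$.

Away from the zeros, the potentials and their derivatives converge uniformly. On any compact set, each potential is at most its limit plus $o(1)$. To see this, replace $\log|w-t|$ by the larger continuous function $\log\max(|w-t|,\delta)$. This raises the limiting potential by at most $2\delta$. ∎

### 4.2. Paths into the frozen region

Fix distinct $p_1,\dots,p_s\in\mathcal D$ with $s\ge2$, and put $\omega_i=\omega(p_i)$. Join the $\omega_i$ to real points $\xi_i>b_k$ by disjoint parallel segments; a generic, nearly horizontal direction will do. Let $\Gamma_i$ be the broken line from $\bar\omega_i$ through $\xi_i$ to $\omega_i$.

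Runge's theorem states that a function holomorphic near a compact set with connected complement is a uniform limit of polynomials on that set. So there are polynomials $g_i$ with
$$|g_i-1|<\tfrac16\ \text{ on }\Gamma_i,\qquad |g_i|<\tfrac16\ \text{ on }\Gamma_j\quad(j\ne i).$$
Let $U_i$ be the open $2r$-neighborhood of $\Gamma_i$. Take $r$ so small that these inequalities persist on the $U_i$, and that the closures $\overline U_i$ are disjoint and avoid $(-\infty,b_k]$.

Let $\pi_i$ be the curve traced by the point $p$ of Lemma 4.1 as the pair moves in two stages:

- through $(\bar\zeta,\zeta)$, with $\zeta$ going straight from $\omega_i$ to $\xi_i$;
- then through $(\xi_i-\tau,\xi_i+\tau)$, with $0\le\tau\le r/2$.

The curve starts at $p_i$ and ends at a point $p_i^*$ with two distinct real critical points. Since $p$ determines its pair, the curves $\pi_i$ are disjoint. They lie inside the limiting trapezoid. On them, define the continuous function
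$$\ell(p)=u_p(\omega_+).$$

Let $v_i$ and $v_i^*$ be any vertices with $v_i/N\to p_i$ and $v_i^*/N\to p_i^*$. Join them by a simple lattice path $\pi_i^N$ within distance $o(N)$ of $N\pi_i$. These paths are disjoint for large $N$. To each edge $e\in\pi_i^N$ assign a nearest point $p(e)\in\pi_i$ after rescaling, and write $\ell(e)=\ell(p(e))$.

### 4.3. Choice of contours

**Lemma 4.3.** *There are constants $c_0,\rho>0$ with the following property. For each $i$ and each $p\in\pi_i$ there are positively oriented, conjugation-symmetric, piecewise smooth simple closed curves $\gamma_p\subset\{|w|<\rho\}$ and $\gamma_p'\subset\{|w|\le\rho\}$ such that:*

1. *$\gamma_p$ surrounds $I_p$ and passes through $\omega_+$. On it, $u_p<\ell(p)$ except at $\omega_+$ and $\bar\omega_+$. On $\gamma_p\setminus U_i$, we have $u_p<\ell(p)-c_0$.*
2. *$\gamma_p'$ passes through $\omega_-$ and meets $\mathbb R$ twice, once in $I_p^\circ$. On it, $u_p>u_p(\omega_-)\ge\ell(p)$ except at $\omega_-$ and $\bar\omega_-$. On $\gamma_p'\setminus U_i$, we have $u_p>\ell(p)+c_0$.*
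3. *If $\omega_\pm$ are nonreal, the curves follow the steepest descent and ascent lines near $\omega_\pm$, and $\gamma_p'$ passes through $\rho$.*
4. *If $\omega_\pm$ are real, then $u_p\ge\ell(p)$ on $[\omega_-,\rho]$, and $u_p>\ell(p)+c_0$ on $[\omega_-,\rho]\setminus U_i$. If $\omega_-<\omega_+$, then $\gamma_p'$ lies strictly inside $\gamma_p$.*

*Proof. Constants.* Consider the collar of points at distance between $r$ and $2r$ from $\Gamma_i$. By Lemma 4.1 and compactness, $|S_p'|$ is bounded below on it, uniformly in $p\in\pi_i$. So there is $c_0>0$ such that $u_p$ changes by more than $c_0$ along any gradient line that crosses the collar. Choose $\rho$ so that the open disc of radius $\rho$ contains $[a_1,b_k]$ and all the $\overline U_i$, and so that $u_p>\ell(p)+c_0$ outside this disc for all $p\in\bigcup\pi_i$.

*Descending and ascending arcs.* Follow a steepest descent line from $\omega_+$ that starts into $\mathbb H$. It cannot tend to a critical point, since no critical value is below $\ell(p)$. It cannot reach $(b_k,\infty)$, which is invariant under the gradient flow. So it leaves $U_i$ at a point of $\mathbb H$ where $u_p<\ell(p)-c_0$.

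The component of $\{u_p<\ell(p)-c_0\}$ containing that point is bounded. It must meet $\bigcup(a_j,b_j)\setminus I_p$. Otherwise $u_p$ would be superharmonic on it, contradicting the minimum principle. Continue the line inside this component to such a real point. By symmetry and openness, the continuation can be kept in $\mathbb H$ until its endpoint. Erasing loops gives a simple *descending arc*, which ends on $\mathbb R\setminus I_p$.

In the same way, a steepest ascent line into $\mathbb H$ from a critical point with the largest critical value $u_p(\omega_-)$ can be continued inside $\{u_p>u_p(\omega_-)+c_0\}$. By the maximum principle, a bounded component of this set meets $I_p^\circ$. We obtain an *ascending arc*, which ends in $I_p^\circ$ or on the circle $|w|=\rho$. Ascending and descending arcs can meet only at their starting points.

*Nonreal critical points.* Two descending and two ascending arcs leave $\omega_+$ in alternating order. If the descending arcs met again, they would trap an ascending arc away from both $I_p$ and the circle. So together they form a crosscut of $\mathbb H$ that separates the two ascending arcs.

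The inner ascending arc must end in $I_p^\circ$. Hence the crosscut ends on opposite sides of $I_p$, and the outer ascending arc must end on the circle. Take the crosscut as the upper half of $\gamma_p$. For the upper half of $\gamma'_p$, take the two ascending arcs, extended along the circle to $\rho$.

*Real critical points.* We use the sign of $S_p'$ from Lemma 4.1. If $\omega_-<\omega_+$, then $u_p(\omega_-)>u_p(\omega_+)$. A descending arc leaves $\omega_+$ vertically and an ascending arc leaves $\omega_-$ vertically. If $\omega_-=\omega_+$, then $S_p'''(\omega_+)>0$, and such arcs leave at the angles $\pi/3$ and $2\pi/3$, respectively.

In both cases the ascending arc starts under the descending one, so it ends in $I_p^\circ$. The descending arc therefore ends to the left of $I_p$. These arcs are the upper halves of $\gamma_p'$ and $\gamma_p$. Finally, $u_p$ decreases on $[\omega_-,\omega_+]$ and then increases, crossing the collar as it does so. This gives the bounds in item 4. ∎

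### 4.4. Replacing the Cauchy factor by a polynomial

Put
$$\theta_i(w,z)=1-g_i(w)+g_i(z).$$
Then $\theta_i(z,z)=1$, and $|\theta_i|<\frac13$ on $U_i\times U_j$ for $j\ne i$. Let $\Theta\ge3$ bound all the $|\theta_i|$ on the bidisc $|w|,|z|\le\rho$. Define
$$\varepsilon=\frac{c_0}{2s\log\Theta},\qquad m=\lfloor\varepsilon N\rfloor,\qquad P_i(w,z)=\frac{1-\theta_i(w,z)^m}{w-z}.$$
The function $P_i$ is a polynomial, equal to $\frac{g_i(w)-g_i(z)}{w-z}\sum_{l<m}\theta_i^l$. Hence
$$P_i=\frac1{w-z}+O(3^{-m})\ \text{ on }U_i\times U_j\ (j\neq i),\qquad |P_i|\le e^{c_0N/(2s)+o(N)}\ \text{ on the bidisc}.\tag{4.1}$$

**Proposition 4.4.** *Let $i\ne j$. Uniformly in $e\in\pi_i^N$ and $e'\in\pi_j^N$, with $W=W_e$ and $B=B_{e'}$,*
$$|\mathcal I_{W,B}[P_i]|\le e^{N(\ell(e)-\ell(e')+o(1))},\qquad |K(W,B)-\mathcal I_{W,B}[P_i]|\le e^{N(\ell(e)-\ell(e')-\varepsilon+o(1))}.$$

*Proof.* By compactness, it suffices to consider sequences of edges with $p(e)\to p\in\pi_i$ and $p(e')\to p'\in\pi_j$. Put $\Delta=\ell(p)-\ell(p')$ and fix $\delta>0$.

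Take $\gamma=\gamma_p$ and $\gamma'=\gamma'_{p'}$. If $p'$ has real critical points, extend the upper half of $\gamma'$ to $\rho$ along the segment in Lemma 4.3(4), pushed slightly into $\mathbb H$. Extend the lower half symmetrically. In all cases, the upper half of $\gamma'$ now runs from $\rho$, which is outside $\gamma$, to a point $t'\in I_{p'}^\circ$.

Perturb $\gamma$ symmetrically so that it meets $\gamma'$ transversally, at finitely many nonreal points. The curves do not depend on $N$. If the modifications are small enough, Lemmas 4.2 and 4.3 give, for large $N$ and $(w,z)\in\gamma\times\gamma'$,
$$\Big|\frac{R_W(w)}{R_B(z)}\Big|\le\begin{cases}e^{N(\Delta+\delta)}&\text{if }(w,z)\in U_i\times U_j,\\ e^{N(\Delta-c_0+\delta)}&\text{otherwise.}\end{cases}\tag{4.2}$$
Since $P_i$ is a polynomial, $\mathcal I_{W,B}[P_i]$ can be computed on $\gamma\times\gamma'$. The first bound follows from (4.1) and (4.2), because $\delta$ is arbitrary.

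For the second bound, put $F=R_W/R_B=q_B/q_W$. Apply (2.2), and then (2.3) with $\Phi=\theta_i^m$:
$$K(W,B)-\mathcal I_{W,B}[P_i]=\frac1{(2\pi\mathrm i)^2}\oint_\gamma\oint_{\gamma'}\frac{R_W(w)}{R_B(z)}\frac{\theta_i^m}{w-z}\,dz\,dw\ \pm\ \frac1\pi\operatorname{Im}\int_{\mathcal C}F(z)\,dz.$$
Here $\mathcal C$ is the part of the upper half of $\gamma'$ that lies outside $\gamma$ if $|W|\ge|B|+2$, and inside $\gamma$ otherwise.

In the double integral, $|\theta_i|^m\le3^{-m}$ on $U_i\times U_j$, and $|\theta_i|^m\le e^{c_0N/2}$ elsewhere. Since $\varepsilon\le c_0/2$, the double integral is $O(e^{N(\Delta-\varepsilon+\delta)})$ by (4.2).

It remains to bound the single integral. The endpoints of the arcs of $\mathcal C$ are crossing points $\zeta\in\gamma\cap\gamma'$, and possibly $t'$ and $\rho$. The point $\rho$ occurs only if $|W|\ge|B|+2$. No crossing point lies in both $U_i$ and $U_j$, so (4.2) gives
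$$|F(\zeta)|\le e^{N(\Delta-c_0+\delta)}.$$
It therefore suffices to find a primitive $\Psi$ of $F$ in $\mathbb H$ such that $|\operatorname{Im}\Psi(\zeta)|\le C|F(\zeta)|$ at the crossing points, and $\operatorname{Im}\Psi=0$ at the real endpoints of $\mathcal C$. The poles of $F$ form the set $W\setminus B$, and its zeros form $B\setminus W$. On $\mathbb R$, the function $\operatorname{Im}\Psi$ is constant between poles. There are three cases.

*(a) There are no poles.* Take $\Psi$ real on $\mathbb R$. Integrate from $\zeta$ vertically down to $\mathbb R$. Along this segment $|F|$ does not increase.

*(b) All poles lie on one side of $B$, say the right.* The other side is symmetric. Take $\Psi$ real to the left of the poles, and in particular at $t'$. Integrate from $\zeta$ counterclockwise to $\mathbb R$, along the circle centered at $\max B$. This motion does not increase the distance to any zero or decrease the distance to any pole, so $|F|$ does not increase. The arc has length at most $2\pi\rho$. If $\rho$ is an endpoint of $\mathcal C$, then $F=O(z^{-2})$ at infinity. Its residues then sum to zero, so $\Psi(\rho)$ is real as well.

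*(c) There are poles on both sides of $B$.* Then $B\subset W$ and $|W|\ge|B|+2$. The point $t'$ is inside $\gamma$, so it is not an endpoint of $\mathcal C$. Take $\Psi(\infty)=0$, which makes $\Psi(\rho)$ real. Integrate from $\zeta$ vertically upward. Since $F=1/q_{W\setminus B}$ has at least two poles, for $t\ge0$ we have
$$|F(\zeta+\mathrm it)|\le|F(\zeta)|\,\frac{4\rho^2}{(\operatorname{Im}\zeta+t)^2}.$$

In each case $\Psi$ has the required properties. Letting $\delta\to0$ completes the proof. ∎

### 4.5. The endpoints of a path

**Proposition 4.5.** *For each $i$ there is a complex measure $\nu_i$ on the bidisc, depending on $N$, such that for every polynomial $\Phi$,*
$$\Lambda_{v_i}(\Phi)-\Lambda_{v_i^*}(\Phi)=\frac1{2\pi\mathrm i}\int_{\Gamma_i}\Phi(\zeta,\zeta)\,d\zeta+\int\Phi\,d\nu_i.$$
*The total variation of $\nu_i$ is $o(1)$, and its variation outside $U_i\times U_i$ is at most $e^{-c_0N+o(N)}$. Moreover, $\mathbb E|H(v_i^*)|\le e^{-cN}$ for large $N$.*

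*Proof. The frozen end.* At $p=p_i^*$, the curve $\gamma_p'$ lies strictly inside $\gamma_p$, and $u_p(\omega_-)>u_p(\omega_+)$. So $\Lambda_{v_i^*}$ is a double integral over these two curves, with no residue term. With $R=R_{J_{v_i^*}}$, Lemmas 4.2 and 4.3 give $|R(w)/R(z)|\le e^{-cN}$ on $\gamma_p\times\gamma_p'$. Outside $U_i\times U_i$ the bound is $e^{-c_0N+o(N)}$. Thus $\Lambda_{v_i^*}$ can be absorbed into $\nu_i$.

By Corollary 3.2, the nonnegative variable $n-h(v_i^*)$ has exponentially small mean. This proves the last assertion.

*The liquid end.* Now put $p=p_i$ and $R=R_{J_{v_i}}$. By Lemma 4.2(3) and Hurwitz's theorem, $R$ has a critical point $\omega_N\to\omega_i$. Move $\gamma_p$ and $\gamma_p'$ by a conjugation-symmetric diffeomorphism with these properties:

- it is the translation by $\omega_N-\omega_i$ in a fixed small disc around $\omega_i$;
- it is the identity outside a slightly larger disc in $U_i$ and its conjugate;
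- it tends to the identity in $C^1$.

The resulting curves $\gamma,\gamma'$ meet only at $\omega_N$ and $\bar\omega_N$, and they do so at right angles. Let $D(w)$ be the distance from $w$ to these two points. Then
$$\Big|\frac{R(w)}{R(z)}\Big|\le e^{-cN(D(w)^2+D(z)^2)}\qquad\text{on }\gamma\times\gamma'.$$
To see this, compare $|R(w)|$ and $|R(z)|$ with $|R(\omega_N)|$. Near $\omega_N$ and $\bar\omega_N$, use Taylor's formula for $N^{-1}\log R$, whose derivatives converge to those of $S_p$. Elsewhere use the strict inequalities of Lemma 4.3 together with Lemma 4.2. The same two lemmas give the bound $e^{-c_0N+o(N)}$ outside $U_i\times U_i$.

Apply (2.3). The double integral is the integral of $\Phi$ against a measure of total variation at most
$$C\iint_{\mathbb R^2}\frac{e^{-cN(t_1^2+t_2^2)}}{|t_1|+|t_2|}\,dt_1\,dt_2=O(N^{-1/2}).$$
This measure also satisfies the required bound outside $U_i\times U_i$.

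The residue term is $\frac1{2\pi\mathrm i}\int_{\bar\omega_N}^{\omega_N}\Phi(\zeta,\zeta)\,d\zeta$. Since $\Phi$ is a polynomial, we may integrate along $\Gamma_i$ and two segments of length $o(1)$ in $U_i$. These segments are absorbed into $\nu_i$. ∎

## 5. Completing the proofs

### 5.1. Proof of Theorem 1.1

The case $s=1$ is trivial, so let $s\ge2$. We have $|H|\le N$ and $\mathbb E|H(v_i^*)|\le e^{-cN}$. Hence the left side of (3.2) equals $(-1)^s\,\mathbb E\prod H(v_i)+o(1)$.

On the right side of (3.2), replace each $K(W_{e_i},B_{e_j})$ by $\mathcal I_{W_{e_i},B_{e_j}}[P_i]$. The factors $e^{N(\ell(e_i)-\ell(e_j))}$ of Proposition 4.4 cancel in every term of the determinant. So each determinant changes by at most $e^{-\varepsilon N+o(N)}$. There are $O(N^{2s})$ summands and $|\mathsf M|\le1$, so the total change is $o(1)$.

The new determinant is obtained by applying $\mathcal I_{W_{e_i},B_{e_i}}$ in the variables $(w_i,z_i)$, for each $i$, to the polynomial
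$$\Phi_N=\det\big[\mathbf 1_{i\ne j}P_i(w_i,z_j)\big]_{i,j=1}^s.$$
This polynomial does not depend on the edges. By Lemma 3.1, the sum over each path telescopes:
$$(-1)^s\,\mathbb E\prod_iH(v_i)=\Big(\bigotimes_{i=1}^s(\Lambda_{v_i}-\Lambda_{v_i^*})\Big)\Phi_N+o(1).$$

Insert Proposition 4.5. By (4.1), we have $|\Phi_N|\le e^{c_0N/2+o(N)}$ on the product of the bidiscs. So the region where some $(w_i,z_i)$ lies outside $U_i\times U_i$ contributes $o(1)$. On the remaining region, $\Phi_N$ is bounded and converges uniformly to $\det[\mathbf 1_{i\ne j}/(w_i-z_j)]$. Hence every term containing some $\nu_i$ tends to zero, and
$$(-1)^s\,\mathbb E\prod_iH(v_i)\longrightarrow\frac1{(2\pi\mathrm i)^s}\int_{\Gamma_1}\!\cdots\!\int_{\Gamma_s}\det\Big[\frac{\mathbf 1_{i\ne j}}{\zeta_i-\zeta_j}\Big]\,d\zeta_s\cdots d\zeta_1.\tag{5.1}$$

Cycles of length at least $3$ cancel in this determinant. Indeed, fix a cyclic order on all but one of the variables of such a cycle. Inserting the remaining variable $\zeta$ between neighbors $\zeta_a$ and $\zeta_b$ multiplies the product by
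$$\frac{\zeta_a-\zeta_b}{(\zeta_a-\zeta)(\zeta-\zeta_b)}=\frac1{\zeta_a-\zeta}-\frac1{\zeta_b-\zeta}.$$
These factors sum to zero around the cycle. So the determinant is the sum over pairings of $\prod(\zeta_i-\zeta_j)^{-2}$, and it vanishes for odd $s$.

For each pair,
$$\frac1{(2\pi\mathrm i)^2}\int_{\Gamma_i}\int_{\Gamma_j}\frac{d\zeta'\,d\zeta}{(\zeta-\zeta')^2}=-\frac1{2\pi^2}\log\Big|\frac{\omega_i-\omega_j}{\omega_i-\bar\omega_j}\Big|=\frac1\pi\,\mathcal G(\omega_i,\omega_j).$$
The branch of the logarithm is determined because the integral is real, by conjugation symmetry.

This proves the stated limit for arbitrary vertices with $v_i/N\to p_i$. Since the limit is continuous in the $p_i$, the convergence is locally uniform. ∎

### 5.2. A moment bound on one level

**Lemma 5.1.** *Let $\phi$ be as in Theorem 1.2, and put $X_\eta=\int\phi(\chi,\eta)H_N(\chi,\eta)\,d\chi$. For every even $l\ge2$, the norm $\|X_\eta\|_{L^l}$ is bounded uniformly in $N$ and $\eta$.*

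*Proof.* By linearity we may assume $0\le\phi\le1$. Let $n=\lfloor\eta N\rfloor$, and let a bar denote centering. Then $X_\eta=-\bar Y$, where
$$Y=\sum_j\int_{-\infty}^{\mathsf x^n_j/N}\phi(\chi,\eta)\,d\chi.$$
Put $Z=N^{-1}\sum_j\mathsf x^n_j$.

The interlacing arrays with our top row form a distributive lattice under coordinatewise maximum and minimum. The FKG inequality states that nondecreasing functions on a finite distributive lattice have nonnegative covariance under the uniform measure (Fortuin, Kasteleyn and Ginibre, 1971). Both $Z-Y$ and $\bar Y^{l-1}$ are nondecreasing. Therefore
$$\mathbb E\bar Y^l\le\mathbb E\big[\bar Z\,\bar Y^{l-1}\big]\le\|\bar Z\|_l\,\|\bar Y\|_l^{l-1},$$
so $\|\bar Y\|_l\le\|\bar Z\|_l$.

It remains to bound $\|\bar Z\|_l$. The numbers $\lambda^j_i=\mathsf x^j_i+i$ form a uniformly random Gelfand–Tsetlin pattern with fixed top row $\lambda$. Its weights $\kappa_j=\sum_i\lambda^j_i-\sum_i\lambda^{j-1}_i$ have generating function
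$$\mathbb E\prod_j y_j^{\kappa_j}=\frac{s_\lambda(y_1,\dots,y_N)}{s_\lambda(1,\dots,1)},$$
where $s_\lambda$ is the Schur polynomial. In particular, the weights are exchangeable and their sum is constant.

Put $V=\sum_j j\,\bar\kappa_j$ and $\operatorname{shc}y=(\sinh y)/y$, so that $1\le\operatorname{shc}y\le e^{y^2/6}$. Weyl's formula expresses $s_\lambda$ as $\det[y_j^{\lambda_i+N-i}]/\det[y_j^{N-i}]$ (Macdonald, 1995, §I.3). At $y_j=e^{tj}$ both determinants are of Vandermonde type, and we get
$$\mathbb Ee^{tV}=\prod_{i<j}\frac{\operatorname{shc}\big(t(\mathsf x^N_i-\mathsf x^N_j)/2\big)}{\operatorname{shc}\big(t(j-i)/2\big)}\le e^{Ct^2N^4}.$$
Hence $\|V\|_l\le C_lN^2$.

Now average $V$ over all permutations of $\kappa_1,\dots,\kappa_n$ and of $\kappa_{n+1},\dots,\kappa_N$. Each permuted copy has the same law as $V$, and the average is
$$-\frac N2\sum_{j\le n}\bar\kappa_j=-\frac{N^2}2\,\bar Z.$$
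The triangle inequality gives $\|\bar Z\|_l\le2C_l$. ∎

### 5.3. Convergence to the Gaussian free field: proof of Theorem 1.2

By Fubini's theorem,
$$\mathbb E\Big(\int\phi H_N\,dp\Big)^s=\int_{[0,1]^s}\mathbb E\big[X_{\eta_1}\cdots X_{\eta_s}\big]\,d\eta_1\cdots d\eta_s.$$
The integrand is uniformly bounded, by Lemma 5.1 and Hölder's inequality.

Suppose that the $\eta_i$ are distinct, which holds almost everywhere. The tuples of points of $\operatorname{supp}\phi$ at these levels form a compact set of pairwise distinct points. So Theorem 1.1 gives the limit of the integrand. By dominated convergence,
$$\mathbb E\Big(\sqrt\pi\int\phi H_N\,dp\Big)^s\longrightarrow\sum_{\text{pairings}}\Big(\iint\phi(p)\phi(p')\,\mathcal G(\omega(p),\omega(p'))\,dp\,dp'\Big)^{s/2}.$$
The integrals converge absolutely, because $\omega$ is a diffeomorphism and the singularity of $\mathcal G$ is logarithmic.

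These limits are the moments of the required Gaussian law, which is determined by its moments. Applying the result to linear combinations of test functions gives joint convergence. ∎
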